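# Augmented eigenfunctions for variable-coefficient operators on the half-line, and when the remainder is needed

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pelloni and Smith showed that the Fokas transform diagonalises $(-i\,d/dx)^n$ on the half-line up to a remainder, and they left variable coefficients open. We extend their theorem to operators of every order with complex variable lower-order coefficients, which need not be smooth, small or decaying. We also determine when the remainder is needed. With $N$ boundary conditions, an absolutely convergent expansion without remainder exists if and only if $N\ge n/2$. In the remaining case, which includes the linearised KdV equation, a remainder of rank one suffices. The transforms solve the associated initial-boundary value problems.

## 1. Introduction

Write $D=-i\,d/dx$. Pelloni and Smith [PS] considered $q_t+aD^nq=0$ on $(0,\infty)$ with $N$ boundary conditions. From the unified transform of Fokas they extracted a transform $F$ satisfying
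$$F[D^nf](\lambda)=\lambda^nF[f](\lambda)+\mathcal R[f](\lambda).$$
They call the functionals $F[\cdot](\lambda)$ *augmented eigenfunctions*. These are of *type I* if the inverse transform annihilates $\mathcal R[f]$, and of *type II* if it annihilates $\lambda^{-n}\mathcal R[f]$. When $\mathcal R=0$ they are generalised eigenfunctions in the sense of Gel'fand.

The main results of [PS], Theorems 4.3 and 4.5, state that these functionals form a complete family and give a spectral representation of $D^n$. Remark 2 there leaves open the extension to lower-order terms and to variable coefficients.

**Previous results.**

* Aitzhan, Bhandari and Smith [ABS] treated all orders with piecewise constant coefficients, on finite intervals and networks. They introduced a time-dependent condition on the remainder, called *Fokas diagonalization*. Smith [S] verified it for constant-coefficient examples on the half-line.
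* For coefficients varying continuously in $x$, the unified transform has been developed for second-order equations by Fokas [F] and, for dissipative problems, by Deconinck and Farkas [DF]. Recent work covers the Dirac system on the line with a decaying potential [LT], and coefficients depending only on time [CKMO].
* Classical expansions without remainder are known for $n=2$ with general complex potentials [Ma], for even $n$ with decaying coefficients [Na, Fu], and for symmetric operators [Na, Mo]. On the whole line there are expansions for decaying [BDT] and periodic [V] coefficients.

**What is new.** To my knowledge, no earlier result gives a transform pair for general non-symmetric half-line operators of order $n\ge3$ with non-decaying variable coefficients. Theorem 1 gives one, and it contains the theorems of [PS] as the case of zero coefficients. Theorems 2 and 3 find the least possible rank of the remainder. It is $\max(0,n-2N)\in\{0,1\}$, whereas the remainder in [PS] has rank $n-N$. The lower bound, Theorem 3, appears to be new even for $D^3$. Theorem 4 solves the evolution problem.

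The proofs use Birkhoff's contour method, Green's functions adapted to exponential weights as in inverse scattering [BDT], and the global relation of Fokas. The main device is to compare Green operators for two different weights. Their difference has rank one along a shifted contour, so no asymptotics of solutions as $x\to\infty$ are needed.

## 2. Results

### The operator

Let $n\ge2$ and
$$\ell=D^n+Q,\qquad Q=\sum_{k=0}^{n-1}p_k(x)D^k,$$
with complex measurable $p_k$. For $c\ge0$ put
$$\|g\|_c=\sup_{x\ge0}\int_0^\infty e^{-c|x-y|}|g(y)|\,dy .$$
We assume throughout that, for some fixed $c\ge 0$,
$$\|p_k\|_c<\infty\ \ (0\le k<n),\qquad \|p_{n-1}\|_c\le\varepsilon_n. \tag{H}$$
The constant $\varepsilon_n\in(0,1/4]$ depends only on $n$ and is chosen in Lemma 2. Hypothesis (H) holds in each of these cases:

* $p_0,\dots,p_{n-1}\in L^1+L^\infty$ are **arbitrary**, and $c$ is large. Indeed $\|p\|_c\to0$ as $c\to\infty$ for such $p$.
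* $p_{n-1}=0$, the other $p_k$ are uniformly locally integrable, and $c>0$.
* $p_{n-1}=0$, the other $p_k$ are integrable, and $c=0$.

Let $|a|=1$, with $\operatorname{Re}a\ge0$ if $n$ is even and $a=\pm i$ if $n$ is odd. Put $M=\lceil n/2\rceil$. As in [PS], the number of boundary conditions is $N=M-1$ if $n$ is odd and $a=-i$, and $N=M$ otherwise.

Let $B_1,\dots,B_N$ be any linearly independent complex linear forms in the boundary values $f(0),\dots,f^{(n-1)}(0)$. After row reduction,
$$B_jf=D^{m_j}f(0)+\text{terms of lower order},$$
with distinct $m_j\in\{0,\dots,n-1\}$. If $N=M-1$, we add an auxiliary form $B_Mf=D^{m_M}f(0)$, where $m_M$ is any unused order.

Let $L^1_{\rm cp}$ and $W$ be the functions in $L^1(0,\infty)$ and $W^{n,1}(0,\infty)$, respectively, that vanish for large $x$. Set
$$\Phi=\{f\in W:B_1f=\dots=B_Nf=0\}.$$

### Contours and transform pairs

Fix a sufficiently large $r_0\ge1$. Let $U=\{|\lambda|>r_0,\ \operatorname{Im}\lambda>c\}$, and let $\Gamma_0=\partial U$, oriented from left to right. It consists of two horizontal *rays* and an *arc*. Put
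$$\Omega=\{z:\ \operatorname{Re}(az)<0,\ \text{every $n$th root of $z$ in $\mathbb C^+$ lies in $U$}\}.$$
The set $\{\lambda\in\mathbb C^+:\lambda^n\in\Omega\}$ has $N$ components. Their negatively oriented boundaries are $\Gamma_1,\dots,\Gamma_N$. Under the condition
$$c=0,\quad\text{or}\quad \operatorname{Re}a>0,\quad\text{or}\quad N<n/2, \tag{C}$$
we have $\Omega=\{\operatorname{Re}(az)<0,\ |z|>r_0^n\}$, so $\Gamma_1,\dots,\Gamma_N$ are the contours of [PS].

A *transform pair* on a formal sum of contours $\Gamma$ consists of solutions $e(\cdot,\lambda)$ of $\ell e=\lambda^ne$ and functionals $F[\cdot](\lambda)$ on $L^1_{\rm cp}$ with locally bounded kernels, for $\lambda\in\Gamma$. Writing $\Gamma(r)$ for the part of $\Gamma$ in $|\lambda|\le r$, we set
$$F^{-1}[u](x)=\lim_{r\to\infty}\int_{\Gamma(r)}e(x,\lambda)u(\lambda)\,d\lambda,\qquad \mathcal R[f]=F[\ell f]-\lambda^nF[f].$$
Integrals over each $\Gamma_k$ are understood in the same way.

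### The theorems

**Theorem 1 (variable coefficients).** *There is a transform pair on $\Gamma_0+\dots+\Gamma_N$ with the following properties for all $x>0$.*

1. *$F^{-1}[F[f]](x)=f(x)$ for $f\in W$. If $f\in L^1_{\rm cp}$ and $F[f]=0$, then $f=0$.*
2. *For $f\in\Phi$, the remainder $\mathcal R[f]$ depends only on the boundary values of $f$. Moreover*
$$F^{-1}\big[h(\lambda^n)\mathcal R[f]\big](x)=0$$
*whenever $h$ is holomorphic on $\mathbb C\setminus\{0\}$ and $h(z)=O(1/z)$ as $z\to\infty$ outside $\Omega$.*
3. *The functionals on each $\Gamma_k$ are of type II: $\int_{\Gamma_k}e\,\lambda^{-n}\mathcal R[f]\,d\lambda=0$ for $f\in\Phi$, and $\int_{\Gamma_k}e\,F[f]\,d\lambda$ converges. If $\operatorname{Re}a>0$ or $N<n/2$, those with $k\ge1$ are also of type I: $\int_{\Gamma_k}e\,\mathcal R[f]\,d\lambda=0$, and $\int_{\Gamma_k}e\,F[\ell f]\,d\lambda$ converges.*
4. *For $Q=0$ and $c=0$, this is the pair of [PS].*

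Thus $\ell$ has a spectral representation in the sense of [PS, Definitions 1.3 and 1.4], under the same conditions on $(n,a)$ as there, with $e(x,\lambda)$ in place of $e^{i\lambda x}$. Under (C), part 2 applies to $h(z)=\int_0^te^{az(s-t)}b(s)\,ds$ for $b\in C^1$. Since boundary values lie in a finite-dimensional space, this gives Fokas diagonalization in the sense of [ABS, S].

**Theorem 2 (removing the remainder).** *There is a transform pair on $\Gamma_0$ alone that has properties 1 and 2 of Theorem 1 and satisfies, for all $f\in\Phi$,*
$$\mathcal R[f]=0\quad\text{if }N\ge n/2,\qquad \mathcal R[f](\lambda)=\kappa(\lambda)B_Mf\quad\text{if }N<n/2,$$
*with $\kappa$ independent of $f$. Whenever $\mathcal R[f]=0$, the inversion integral converges absolutely and uniformly on $[0,\infty)$.*

An *eigenfunctional* with eigenvalue $z\in\mathbb C$ is a functional $E[f]=\int_0^\infty\chi f$, with $\chi$ locally bounded, such that $E[\ell f]=zE[f]$ for all $f\in\Phi$. We allow $E=0$.

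**Theorem 3 (the last remainder cannot be removed).** *Let $N<n/2$ and $x_0>0$. There is no measure space $(S,\nu)$ and family of eigenfunctionals $(E_s)_{s\in S}$, with measurable eigenvalues $z(s)$, such that*
$$f(x_0)=\int_SE_s[f]\,d\nu(s)$$
*holds as an absolutely convergent integral for every $f\in C_0^\infty(0,\infty)$.*

Any inverse kernel can be absorbed into $E_s$. So Theorem 3 excludes absolutely convergent eigenfunctional expansions of every kind, including series and contour integrals.

Finally, consider $q_t+a\ell q=0$ with $q(0)=f$ and boundary conditions $B_1,\dots,B_N$. Let $\mathcal D$ be the Banach space of $v$ with $B_1v=\dots=B_Nv=0$ and $\sup_{x\ge0}\|v\|_{W^{n,1}(x,x+1)}<\infty$. A *solution on $[0,T]$* is a function $q\in C([0,T];C_b[0,\infty))$ such that
$$v(t)=\int_0^tq(s)\,ds\ \text{ belongs to } C([0,T];\mathcal D),\qquad q(t)+a\ell v(t)=f.$$
This includes all solutions of class $C([0,T];H^n)\cap C^1([0,T];L^2)$.

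**Theorem 4 (evolution).** *Let $f\in\Phi$, and take either transform pair.*

1. *There is at most one solution. With the explicit entire function $\Theta$ of (15), any solution satisfies*
$$q(x,t)=\lim_{\epsilon\downarrow0}F^{-1}\big[\Theta(\epsilon a\lambda^n)e^{-a\lambda^nt}F[f]\big](x),\qquad 0\le t<T.$$
2. *Under (C), the solution exists for every $T$, and $q(x,t)=F^{-1}[e^{-a\lambda^nt}F[f]](x)$ for $x>0$.*

We claim no existence when (C) fails. That case contains equations with backward diffusion, such as $q_t=q_{xxx}-q_{xx}$.

**Remark.** Theorems 1, 2 and 4 transfer to $\sum_{k\le n}p_kD^k$ when $p_n\in W^{n-1,\infty}$ is bounded below by a positive constant and the other coefficients are bounded. The substitution $\xi=\int_0^xp_n^{-1/n}$ makes the leading coefficient $1$ and keeps the others bounded. We do not cover leading coefficients with varying argument, which [DF] allows for $n=2$.

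## 3. Green operators

For $z\ne0$ write $\rho=|z|^{1/n}$, and let $\Lambda(z)$ be the set of $n$th roots of $z$. Write $\hat g(\mu)=\int_0^\infty e^{-i\mu y}g(y)\,dy$. Constants $C$ do not depend on $z$.

We say that $J\subset\Lambda(z)$ *has level* $\sigma\ge0$ if
$$\operatorname{Im}\mu\ge\sigma+c\quad(\mu\in J),\qquad \operatorname{Im}\mu\le\sigma-c\quad(\mu\in\Lambda(z)\setminus J).$$
We call $J$ *admissible* if it has some level. The empty set is admissible. The largest level of a nonempty admissible $J$ is $\min_J\operatorname{Im}\mu-c$.

Define
$$g_J(x)=\frac in\sum_{\mu\in J}\mu^{1-n}e^{i\mu x}\quad(x>0),\qquad g_J(x)=-\frac in\sum_{\mu\in\Lambda(z)\setminus J}\mu^{1-n}e^{i\mu x}\quad(x<0).$$
For $k<n$, the jump of $D^kg_J$ at $0$ is $i\delta_{k,n-1}$. Hence
$$G_J^0g(x)=\int_0^\infty g_J(x-y)g(y)\,dy$$
is a right inverse of $D^n-z$. If $J$ has level $\sigma$, then
$$|D^kg_J(x)|\le\rho^{k+1-n}e^{-\sigma x-c|x|}\qquad(k<n).\tag{1}$$

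Let $Y_\sigma$ be the Banach space of $u\in C^{n-1}[0,\infty)$ with finite norm
$$|u|_\sigma=\max_{k<n}\rho^{-k}\sup_{x\ge0}e^{\sigma x}|D^ku(x)|.$$
By (1), $|G_J^0g|_\sigma\le\rho^{1-n}\|e^{\sigma x}g\|_c$. So the norm of $G^0_JQ$ on $Y_\sigma$ is at most $\sum_k\rho^{k+1-n}\|p_k\|_c$. We choose $r_0$ so that this is at most $2\varepsilon_n\le\frac12$ for $\rho\ge r_0$, and from now on consider only such $\rho$.

Define by Neumann series
$$G_J=(1+G^0_JQ)^{-1}G^0_J,\qquad e_J(\cdot,\mu)=(1+G^0_JQ)^{-1}e^{i\mu x}\quad(\mu\in J).$$
The series do not involve $\sigma$. We have $(\ell-z)G_Jg=g$ and $(\ell-z)e_J=0$. For every level $\sigma$ of $J$,
$$|G_Jg|_\sigma\le2\rho^{1-n}\|e^{\sigma x}g\|_c,\qquad |e_J|_\sigma\le2,\qquad |e_J-e^{i\mu x}|_\sigma\le4\varepsilon_n.\tag{2}$$

The functions $e_J(\cdot,\mu)$ are linearly independent. Let $\mathcal E_J$ be their span, and define coordinates $[u]_\mu$ on it by
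$$u=\sum_{\mu\in J}\frac{2\pi i}{n\mu^{n-1}}\,[u]_\mu\,e_J(\cdot,\mu).\tag{3}$$

For $f\in L^1_{\rm cp}$ and any $z\in\mathbb C$, let $Vf=V(z)f$ be the solution of $(\ell-z)u=f$ that vanishes for large $x$. It solves an initial value problem, so it is entire in $z$. For $f\in W$ we have $V(\ell-z)f=f$.

**Lemma 1.** *Let $J'\subset J$ be admissible and $f\in L^1_{\rm cp}$.*

*(a) We have $\mathcal E_{J'}\subset\mathcal E_J$ and*
$$G_Jf-G_{J'}f=\sum_{\mu\in J\setminus J'}\frac{i}{n\mu^{n-1}}\,(f-QG_{J'}f)^{\wedge}(\mu)\;e_J(\cdot,\mu).$$

*(b) $G_\emptyset f=Vf$.*

*(c) If $f\in W$, then $G_J(\ell-z)f-f\in\mathcal E_J$. Its coordinates are the values at $\mu\in J$ of the polynomial*
$$P_f(\lambda)=\frac i{2\pi}\sum_{k=0}^{n-1}\lambda^{n-1-k}D^kf(0).$$

*Proof.* (a) We may assume $J'\ne J$. Then levels $\sigma'$ of $J'$ and $\sigma$ of $J$ satisfy $\sigma'\ge\sigma$. If $\|e^{\sigma'x}g\|_c<\infty$, the definition of the kernels gives
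$$(G^0_J-G^0_{J'})g=\sum_{\mu\in J\setminus J'}\frac i{n\mu^{n-1}}\,\hat g(\mu)e^{i\mu x}.\tag{4}$$
The integrals $\hat g(\mu)$ converge because $\operatorname{Im}\mu\le\sigma'-c$.

Take $g=Qe_{J'}(\cdot,\mu')$ with $\mu'\in J'$. Then (4) shows that $(1+G^0_JQ)e_{J'}(\cdot,\mu')$ is a combination of the $e^{i\mu x}$, $\mu\in J$. This proves the inclusion.

Next take $u=G_{J'}f$ and $g=f-Qu$, so that $u=G^0_{J'}g$. The left side of (4) is then $G^0_Jf-(1+G^0_JQ)u$. Applying $(1+G^0_JQ)^{-1}$ gives the formula.

(b) Both $Vf$ and $G^0_\emptyset(f-QVf)$ vanish for large $x$ and solve $(D^n-z)u=f-QVf$. They are therefore equal, which means $(1+G^0_\emptyset Q)Vf=G^0_\emptyset f$.

(c) Apply (a) to $(\ell-z)f$ with $J'=\emptyset$. The coordinates are $\frac1{2\pi}((D^n-\mu^n)f)^\wedge(\mu)$. Integration by parts shows that this is $P_f(\mu)$. ∎

**Lemma 2.** *For $\varepsilon_n$ small and $r_0$ large, the following holds for every admissible $J$ with $|J|\le M$. Given numbers $b_1,\dots,b_{|J|}$, there is a unique $u=\sum_J\gamma_\mu e_J(\cdot,\mu)$ with $B_ju=b_j$ for $j\le|J|$. It satisfies $|\gamma_\mu|\le C\max_j\rho^{-m_j}|b_j|$.*

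*Proof.* An admissible set consists of consecutive roots, so $J=\{\mu_0\alpha^l:0\le l<|J|\}$ with $\alpha=e^{2\pi i/n}$. By (2), the entries of the matrix $(\rho^{-m_j}B_je_J(\cdot,\mu))$ differ from those of $((\mu/\rho)^{m_j})$ by at most $4\varepsilon_n+C/\rho$.

Up to unimodular row factors, the latter matrix is $(\alpha^{m_jl})_{j,l}$. This is a Vandermonde matrix with distinct nodes $\alpha^{m_j}$, so it is invertible. For each $n$ there are only finitely many such matrices. Hence we can choose $\varepsilon_n$, depending only on $n$, and then $r_0$, so that the perturbed matrices have uniformly bounded inverses. ∎

For $u\in C^{n-1}[0,\infty)$, let $\Pi_Ju$ be the element of $\mathcal E_J$ on which $B_1,\dots,B_{|J|}$ take the same values as on $u$. Put
$$H_J=(1-\Pi_J)G_J .$$
Then $H_Jg$ solves $(\ell-z)u=g$ and is annihilated by $B_1,\dots,B_{|J|}$. By (2) and Lemma 2,
$$|H_Jg|_\sigma\le C\rho^{1-n}\|e^{\sigma x}g\|_c\tag{5}$$
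for every level $\sigma$ of $J$, with $C$ independent of $\sigma$. By Lemma 1(c),
$$H_J(\ell-z)f=f-\Pi_Jf\qquad(f\in W).\tag{6}$$

Since $\|\cdot\|_c$ decreases in $c$, this section remains valid, with the same $r_0$ and the same formulas, when $c$ is increased.

## 4. The two transform pairs

### Two cells

Let $s_n=\sin(\pi/2n)$ and take $r_0s_n>3c$. Then $\eta=\arcsin(c/\rho)<\pi/2n$. Put $\omega=n\pi-2\pi(M-1)$, which is $2\pi$ for even $n$ and $\pi$ for odd $n$. For $z=\rho^ne^{i\varphi}$ write $\mu_l=\rho e^{i(\varphi+2\pi(l-1))/n}$, $1\le l\le n$. Divide the region $\rho\ge r_0$ into two cells, each carrying a set of roots:
$$\begin{aligned}Z_+&:\ n\eta\le\varphi\le\omega-n\eta,& J_+&=\{\mu_1,\dots,\mu_M\},\\ Z_-&:\ \omega-n\eta\le\varphi\le2\pi+n\eta,& J_-&=\{\mu_1,\dots,\mu_{M-1}\}.\end{aligned}$$
We write $J(z)=J_\pm$ on $Z_\pm$. When $c=0$ and $n$ is even, $Z_-$ degenerates to a half-line, and we distinguish the two edges of $Z_+$.

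On $Z_+$, the roots in $J_+$ have arguments in $[\eta,\pi-\eta]$, and the others have arguments in $[\pi+\eta,2\pi-\eta]$. So **$J_+$ has level $0$**.

On $Z_-$, the roots in $J_-$ have arguments in $[\pi/2n,\pi-\pi/2n]$, and the others have arguments in $[\pi-\eta,2\pi+\eta]$. So **$J_-$ has level $2c$**.

Inside either cell, $J(z)$ is the set of roots with $\operatorname{Im}\mu>c$. The cells meet along the images of the two rays of $\Gamma_0$ under $z=\lambda^n$, and there $J_+=J_-\cup\{\lambda\}$. The orientation of the rays agrees with the positive orientation of $\partial Z_+$.

Fix $x$, $k<n$ and $f\in L^1_{\rm cp}$. The functions $D^kG_Jf(x)$ and $D^ke_J(x,\mu_l)$ are continuous in $z$ on each closed cell and holomorphic inside it. Indeed, each term of the Neumann series is a multiple integral with a holomorphic integrand, dominated by (1) at the fixed level $0$ or $2c$, and the series converge locally uniformly. By Lemma 2, the same holds for $H_Jf$ and the coordinates of $\Pi_JG_Jf$.

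If $N=M$, then $\Omega$ is the part of the interior of $Z_+$ where $\operatorname{Re}(az)<0$. If $N=M-1$, then $\Omega=\{\rho>r_0,\ \pi<\varphi<2\pi\}\subset Z_-$. In both cases $|J(z)|=N$ on $\Omega$, and $\Gamma_k$ bounds $\mu_k(\Omega)$. Values on $\partial\Omega$ are always taken from inside $\Omega$.

If $\operatorname{Re}a>0$ or $N<n/2$, the arguments of $\mu_1,\dots,\mu_N$ stay in a compact subinterval of $(0,\pi)$ on the half-plane $\operatorname{Re}(az)<0$. For large $r_0$, this justifies the description of $\Omega$ under (C). For $c=0$ that description is immediate.

### Definitions

Throughout, $z=\lambda^n$ and $J=J(z)$. Let $K_J=G_J$ for the first pair and $K_J=H_J$ for the second.

**On the arc of $\Gamma_0$, for both pairs,** put
$$e=e_J(\cdot,\lambda),\qquad F[f]=[K_Jf-Vf]_\lambda.$$
This makes sense by Lemma 1. At the finitely many points lying over both cells, use $J_+$.

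**On the rays, for the first pair,** put
$$e=e_{J_+}(\cdot,\lambda),\qquad F[f]=\frac1{2\pi}(f-QG_{J_-}f)^\wedge(\lambda).$$

**On the rays, for the second pair,** let $e\in\mathcal E_{J_+}$ satisfy $B_je=\lambda^{m_M}\delta_{jM}$ for $j\le M$, and put
$$F[f]=-\frac{n\lambda^{n-1-m_M}}{2\pi i}\,B_MH_{J_-}f.$$

**On $\Gamma_k$ with $k\ge1$, for the first pair only,** put
$$e=e_J(\cdot,\lambda),\qquad F[f]=[\Pi_JG_Jf]_\lambda.$$

Each functional is bounded on $L^1(0,X)$ for every $X$, so it has a locally bounded kernel. By (2), (5) and Lemma 2, $e$ is bounded on $[0,\infty)\times\Gamma$, and $F[f]$ is bounded on $\Gamma$ for each $f\in L^1_{\rm cp}$. For $k\ge1$, the definitions and these bounds extend to $\mu_k(\Omega)$.

On the rays, both pairs satisfy
$$K_{J_+}f-K_{J_-}f=\frac{2\pi i}{n\lambda^{n-1}}\,e\,F[f].\tag{7}$$
For the first pair this is Lemma 1(a). For the second, both sides lie in $\mathcal E_{J_+}$ by Lemma 1(a). Both are annihilated by $B_1,\dots,B_{M-1}$, and $B_M$ takes the value $-B_MH_{J_-}f$ on both. They agree by Lemma 2.

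**Example.** Take $\ell=D^3$ with $f(0)=f'(0)=0$, which is Problem 2 of [PS]. On the right ray, the second pair gives
$$e\,F[f]=\tfrac1{2\pi}\big(e^{i\lambda x}-e^{i\alpha\lambda x}\big)\big(\hat f(\lambda)-\hat f(\alpha^2\lambda)\big),\qquad\alpha=e^{2\pi i/3}.$$
On the left ray, $\alpha$ and $\alpha^2$ are interchanged.

### A contour identity

Let $C_r$ be the anticlockwise circle $|z|=r^n$. Put $\mathcal K(z)=H_{J(z)}$ for $z\in\Omega$, and $\mathcal K(z)=K_{J(z)}$ otherwise. By (2) and (5),
$$\sup_x|\mathcal K(z)f(x)|=O(\rho^{1-n})\qquad(f\in L^1_{\rm cp}).\tag{8}$$

**Lemma 3.** *Let $f\in L^1_{\rm cp}$, let $h$ be holomorphic on $\mathbb C\setminus\{0\}$, and let $r>r_0$. For either pair,*
$$\int_{\Gamma(r)}h(\lambda^n)\,e\,F[f]\,d\lambda=\operatorname*{Res}_{z=0}\,(hVf)-\frac1{2\pi i}\oint_{C_r}h\,\mathcal Kf\,dz.\tag{9}$$

*Proof.* Apply Cauchy's theorem to $hK_{J_\pm}f$ on $Z_\pm\cap\{\rho\le r\}$, and add the two identities. (For a degenerate cell the identity is trivial.) By (7) and $dz=n\lambda^{n-1}d\lambda$, the rays contribute
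$$\frac1{2\pi i}\Big(\oint_{C_{r_0}}-\oint_{C_r}\Big)h\,K_{J(z)}f\,dz$$
to the left side of (9).

As $z$ runs round $C_{r_0}$, the elements of $J(z)$ sweep out the arc of $\Gamma_0$ exactly once, against its orientation. By (3), the arc contributes
$$-\frac1{2\pi i}\oint_{C_{r_0}}h\,(K_{J(z)}f-Vf)\,dz.$$
Adding these two contributions proves (9) for the second pair.

For the first pair, (3) and Cauchy's theorem in $\Omega$ show that $\Gamma_1,\dots,\Gamma_N$ together contribute
$$\frac1{2\pi i}\int_{C_r\cap\Omega}h\,\Pi_JG_Jf\,dz.$$
This replaces $G_J$ by $H_J$ on $C_r\cap\Omega$, as required. ∎

## 5. Proofs of Theorems 1 and 2

For $f\in W$ put $w=\mathcal K(\ell-z)f-f$. Let $\sigma(z)=\min_{J(z)}\operatorname{Im}\mu-c\ge0$, with $\sigma(z)=\infty$ if $J(z)$ is empty.

By Lemma 1(c), Lemma 2 and (6), $w$ is a combination of the $e_J(\cdot,\mu)$ with bounded coefficients. Using (2) at the largest level gives $|w|\le Ce^{-\sigma(z)x}$. For fixed $\varphi\notin\pi\mathbb Z$ no root is real, so $\sigma(z)\to\infty$ as $\rho\to\infty$. By dominated convergence,
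$$\oint_{C_r}|w|\,\frac{|dz|}{|z|}\le C\oint_{C_r}e^{-\sigma(z)x}\,\frac{|dz|}{|z|}\longrightarrow0\qquad(x>0).\tag{10}$$
If $f\in\Phi$, then $w=0$ on $\Omega$, by (6) and $|J|=N$.

**Property 1, for both pairs.** Substitute $\mathcal Kf=z^{-1}(\mathcal K\ell f-f-w)$ in (9). For entire $h$ this gives
$$\int_{\Gamma(r)}h(\lambda^n)\,e\,F[f]\,d\lambda=h(0)f+\frac1{2\pi i}\oint_{C_r}h\,(w-\mathcal K\ell f)\,\frac{dz}z.\tag{11}$$
Take $h=1$. The last integral tends to $0$ by (8) and (10), which proves inversion.

For $f\in L^1_{\rm cp}$, take $h=1/z$ in (9). By (8), $F^{-1}[\lambda^{-n}F[f]]=V(0)f$. Since $\ell V(0)f=f$, the vanishing of $F[f]$ forces $f=0$.

**Property 2, for both pairs.** Apply (9) to $(h,\ell f)$ and to $(zh,f)$, and subtract. The two terms $f\operatorname{Res}_0h$ cancel. For $f\in\Phi$ we obtain
$$\int_{\Gamma(r)}h(\lambda^n)\,e\,\mathcal R[f]\,d\lambda=-\frac1{2\pi i}\int_{C_r\setminus\Omega}h\,w\,dz,$$
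which tends to $0$ by (10).

We now compute the remainders for $f\in\Phi$. For the first pair, Lemma 1(c) gives $\mathcal R[f]=P_f$ on the arc of $\Gamma_0$. It gives the same on each $\Gamma_k$ with $k\ge1$, because there $\Pi_Jf=0$. On the rays,
$$\mathcal R[f]=P_f-\tfrac1{2\pi}(Qu)^\wedge,$$
where $u\in\mathcal E_{J_-}$ has coordinates $P_f(\mu)$.

For the second pair, (6) gives
$$\mathcal R[f]=-[\Pi_Jf]_\lambda\ \text{ on the arc},\qquad \mathcal R[f]=-\frac{n\lambda^{n-1-m_M}}{2\pi i}B_Mf\ \text{ on the rays}.\tag{12}$$
All these expressions depend only on the boundary values of $f$.

**The rest of Theorem 2.** Since $B_jf=0$ for $j\le M-1$, both expressions in (12) are multiples of $B_Mf$. They vanish when $N=M$, that is, when $N\ge n/2$. Whenever $\mathcal R[f]=0$ we have $F[f]=\lambda^{-n}F[\ell f]=O(|\lambda|^{-n})$. As $e$ is bounded, the convergence is absolute and uniform. ∎

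**Property 3 of Theorem 1.** Let $k\ge1$. In $\mu_k(\Omega)$, the functions $\lambda^{-n}P_f$ and $F[f]=\lambda^{-n}(F[\ell f]-P_f)$ are holomorphic and $O(1/\lambda)$. Also $|e|\le2e^{-\sigma(z)x}$. By Cauchy's theorem and (10), the integrals of both functions against $e$ over $\Gamma_k$ vanish. Subtracting these from properties 1 and 2 gives the assertions for $k=0$.

If $\operatorname{Re}a>0$ or $N<n/2$, then $\sigma(z)\ge\delta\rho-c$ on $\overline\Omega$ for some $\delta>0$. Thus $e$ decays exponentially in $|\lambda|$ on the closure of $\mu_k(\Omega)$. The integrals of $eP_f$ and $eF[\ell f]$ then converge absolutely, and they vanish by Cauchy's theorem.

**Property 4 of Theorem 1.** Let $Q=0$ and $c=0$. Then $e=e^{i\lambda x}$, and $F[f]=\hat f/2\pi$ on $\Gamma_0$. The radius of the arc of $\Gamma_0$ is immaterial by analyticity.

On $\Gamma_k$, our functional and that of [PS] are both combinations of $\hat f(\mu)$, $\mu\in\Lambda(z)\setminus J$. Both have remainder $P_f$, by the computation above and [PS, Lemma 3.3]. So their difference $\sum_{\mu\notin J}d_\mu\hat f(\mu)$ satisfies $\sum_{\mu\notin J}d_\mu P_f(\mu)=0$ for all $f\in\Phi$.

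The polynomial $P_f$ determines the boundary values of $f$. Those of $e^{i\mu x}$ correspond to $\frac i{2\pi}(\lambda^n-z)/(\lambda-\mu)$. Hence, if $P_f$ vanishes on $\Lambda(z)\setminus J$, then $f$ has the boundary values of an element of $\mathcal E_J$. For $f\in\Phi$, that element is zero by Lemma 2.

So $f\mapsto(P_f(\mu))_{\mu\notin J}$ is injective on the $(n-N)$-dimensional space of boundary values of $\Phi$, and is therefore onto $\mathbb C^{n-N}$. Thus every $d_\mu=0$. ∎

## 6. Proof of Theorem 3

The idea is that every eigenfunctional with a large eigenvalue has an exponentially growing kernel. Absolute convergence for test functions far from the boundary then makes the expansion too regular near $x_0$ to represent a point mass.

Suppose that such a family exists. Here $n$ is odd and $N=(n-1)/2$. Put $I_0=[x_0/2,x_0+1]$ and $I=[x_0/2,x_0+3]$. For an interval $\Delta$, let $\|E\|_\Delta$ be the norm of $E$ on $L^1(\Delta)$.

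**Step 1: exponential growth.** We claim that every eigenfunctional with eigenvalue $z$ satisfies
$$\|E\|_{I_0}\le Ce^{-s_n\rho/3}\,\|E\|_I.\tag{13}$$
This is trivial for bounded $\rho$, so assume $\rho\ge r_0$ and $s_n\rho>6c$.

Modulo $\pi$, the arguments of the roots are spaced by $\pi/n$. So at most one root has $0<\operatorname{Im}\mu<s_n\rho$. Hence one of the two numbers $\sigma=s_n\rho/3$ and $\sigma=2s_n\rho/3$ is a level of $J=\{\mu:\operatorname{Im}\mu>\sigma\}$.

The interval $[\pi/2n,\pi-\pi/2n]$ has length $2\pi N/n$, so it contains the arguments of at least $N$ roots. At most $M$ roots lie in $\mathbb C^+$. Therefore $N\le|J|\le M$.

Let $g\in L^1(I_0)$ and $u=H_Jg$. Then $u$ satisfies all $N$ boundary conditions. By (5),
$$|D^ku(x)|\le Ce^{-\sigma}\|g\|_{L^1}\qquad(x\ge x_0+2,\ k<n).$$
Fix a smooth cutoff $\xi$ equal to $1$ on $[0,x_0+2]$ and to $0$ beyond $x_0+3$. Then $\xi u\in\Phi$ and $(\ell-z)(\xi u)=g+[\ell,\xi]u$. The commutator term is supported in $I$ and has $L^1$ norm at most $Ce^{-\sigma}\|g\|_{L^1}$. Since $E$ annihilates $(\ell-z)\Phi$, (13) follows.

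**Step 2: smooth test functions control the norm.** Fix $\psi_0,\dots,\psi_{n-1}\in C_0^\infty(0,1)$ with $\int y^l\psi_j\,dy=\delta_{lj}$ for $0\le l<n$. For $\Delta=[b,b+\tau]\subset I$ with $\tau\le1$, put $\psi_j^\Delta(y)=\tau^{-1}\psi_j((y-b)/\tau)$.

Given $g\in L^1(\Delta)$, let $d_j=\int g(y)((y-b)/\tau)^j\,dy$, so that $|d_j|\le\|g\|_{L^1}$. The function $g-\sum d_j\psi_j^\Delta$ is orthogonal to all polynomials of degree less than $n$. It therefore equals $D^nu$ for some $u\in\Phi$ supported in $\Delta$, and
$$\|D^ku\|_\infty\le C\tau^{n-1-k}\|g\|_{L^1}\qquad(k<n).$$
Since $E[D^nu]=E[(z-Q)u]$, we obtain
$$\|E\|_\Delta\le\sum_j|E[\psi^\Delta_j]|+C\Big(\rho^n\tau^n+\sum_k\|p_k\|_{L^1(\Delta)}\Big)\|E\|_\Delta .$$

For an integer $m\ge1$, divide $I$ into $Lm$ equal intervals $\Delta$. Choose the integer $L$, independently of $m$, so that the coefficient of $\|E\|_\Delta$ on the right is at most $\frac12$ whenever $\rho\le m$. Then, on the set $S_m=\{s:m-1\le|z(s)|^{1/n}<m\}$,
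$$\|E_s\|_I\le\Psi_m(s):=2\sum_{\Delta,j}|E_s[\psi_j^\Delta]|.\tag{14}$$

**Step 3: the contradiction.** Consider the seminorm $f\mapsto\int_S|E_s[f]|\,d\nu$ on the Fréchet space of smooth functions supported in $I$. It is finite by hypothesis and lower semicontinuous by Fatou's lemma. By Baire's theorem it is continuous, so it is at most $C\|f\|_{C^d}$ for some $d$. Consequently $\int_S\Psi_m\,d\nu\le Cm^{d+2}$.

For smooth $f$ supported in $I_0$, (13) and (14) now give
$$|f(x_0)|\le\sum_{m\ge1}\int_{S_m}|E_s[f]|\,d\nu\le C\|f\|_{L^1}\sum_{m\ge1}e^{-s_nm/3}m^{d+2}\le C'\|f\|_{L^1}.$$
This fails for a sufficiently narrow bump at $x_0$. ∎

## 7. Proof of Theorem 4

All boundaries in this section are positively oriented.

### The summation factor

We use the classical infinite-convolution construction associated with Ingham. Fix $\gamma\in(1-1/n,1)$, and let $\tau_j$ be proportional to $j^{-1/\gamma}$ with $\sum_{j\ge1}\tau_j=1$. Put
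$$\Theta(\zeta)=\prod_{j\ge1}\frac{1-e^{-\tau_j\zeta}}{\tau_j\zeta}=\int_0^1e^{-\zeta s}\theta(s)\,ds,\tag{15}$$
where $\theta$ is the probability density of a sum of independent variables uniform on $[0,\tau_j]$.

Write $y_-=\max(0,-y)$. The $j$th factor has modulus at most $e^{\tau_j(\operatorname{Re}\zeta)_-}\min(1,2/|\tau_j\zeta|)$. For large $|\zeta|$, the number of $j$ with $|\tau_j\zeta|\ge4$ is at least a constant times $|\zeta|^\gamma$. So for some $b>0$,
$$|\Theta(\zeta)|\le C\exp\big((\operatorname{Re}\zeta)_--b|\zeta|^\gamma\big).\tag{16}$$

### Part 1

Every $\mu\in\Lambda(z)$ satisfies $\operatorname{Re}(a(\operatorname{Re}\mu)^n)\ge0$. Hence
$$-\operatorname{Re}(az)\le|\mu^n-(\operatorname{Re}\mu)^n|\le n\rho^{n-1}|\operatorname{Im}\mu|.$$
Let $A=r_0+n(c+1)$ and $\Omega'=\{z:-\operatorname{Re}(az)>A\rho^{n-1}\}$. On $\overline{\Omega'}$ we have $\rho\ge A$, and all roots satisfy $|\operatorname{Im}\mu|>c+1$. Thus $\overline{\Omega'}\subset\Omega$, and there $J=J(z)$ has level $0$ with $c+1$ in place of $c$.

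Let $z\in\overline{\Omega'}$, $u\in\mathcal D$ and $g=(\ell-z)u$. Then $u\in Y_0$ and $\|g\|_{c+1}<\infty$. The function $(1+G^0_JQ)u-G^0_Jg$ is a bounded solution of $D^ny=zy$, so it is a combination of the $e^{i\mu x}$ with $\mu\in J$. Therefore $u-G_Jg\in\mathcal E_J$. Applying $1-\Pi_J$ gives
$$u=H_J(\ell-z)u.\tag{17}$$

Now let $q$ be a solution, and put
$$\tilde q(z)=\int_0^Te^{azs}q(s)\,ds=e^{azT}v(T)-az\int_0^Te^{azs}v(s)\,ds\in\mathcal D.$$
From $a\ell v=f-q$ we get the global relation $a(\ell-z)\tilde q=f-e^{azT}q(T)$. By (17) and (5),
$$H_Jf-a\tilde q=e^{azT}H_Jq(T)=O\big(e^{T\operatorname{Re}(az)}\big)\quad\text{on }\overline{\Omega'}.\tag{18}$$
For fixed $x$, the left side is holomorphic in $z$.

Take $h(z)=e^{-azt}\Theta(\epsilon az)$ with $t+\epsilon\le T$. By (16) and $n\gamma>n-1$, the entire function $h$ decays faster than any power outside $\Omega'$. So (8), (9) and Cauchy's theorem give
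$$F^{-1}[h(\lambda^n)F[f]]=\frac1{2\pi i}\int_{\partial\Omega'}h\,H_Jf\,dz.$$

By (16) and (18), $h\,(H_Jf-a\tilde q)$ decays rapidly throughout $\overline{\Omega'}$, so its integral vanishes. The remaining integrand $ah\tilde q$ is entire and decays rapidly between $\partial\Omega'$ and the line $az\in i\mathbb R$. Moving the contour to that line and using Fourier inversion,
$$F^{-1}[h(\lambda^n)F[f]](x)=\frac1{2\pi}\int_{\mathbb R}\Theta(i\epsilon\tau)\int_0^Te^{i\tau(s-t)}q(x,s)\,ds\,d\tau=\int_0^1\theta(s)\,q(x,t+\epsilon s)\,ds.$$
Letting $\epsilon\downarrow0$ proves the formula, and hence uniqueness.

### Part 2

Assume (C). Then $e^{-azt}$ is bounded outside $\Omega$, uniformly for $0\le t\le T$. Put $u_z=H_J\ell f$ for $z\in\overline\Omega$, and take $h=e^{-azt}$ in (11). The integral over $C_r\setminus\Omega$ tends to $0$ by (8) and (10). On $\Omega$ we have $w=0$. Cauchy's theorem in $\Omega$ therefore gives, for $x>0$,
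$$F^{-1}[e^{-a\lambda^nt}F[f]]=f+\frac1{2\pi i}\int_{\partial\Omega}e^{-azt}u_z\,\frac{dz}z=:q(t).$$
By (8), this integral converges absolutely and $q\in C([0,T];C_b)$. Its primitive is
$$v(t)=tf+\frac1{2\pi i}\int_{\partial\Omega}\frac{1-e^{-azt}}{az^2}\,u_z\,dz.$$

From (5) and $D^nu_z=\ell f+zu_z-Qu_z$ we get $u_z\in\mathcal D$ and $\|u_z\|_{\mathcal D}\le C\rho$. Since $n\ge2$, the function $\rho|z|^{-2}$ is integrable on $\partial\Omega$. So the integral for $v$ converges in $W^{n,1}(x,x+1)$, uniformly in $x$, and dominated convergence gives $v\in C([0,T];\mathcal D)$.

Finally, we use two identities:
$$\frac1{2\pi i}\int_{\partial\Omega}\frac{1-e^{-azt}}{z^2}\,dz=-at,\qquad \int_{\partial\Omega}u_z\,\frac{dz}z=0.$$
The first follows by closing the contour outside $\Omega$, clockwise around $0$. The second follows by closing it inside $\Omega$ and using (8). Since $\ell u_z=\ell f+zu_z$, they give
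$$a\ell v(t)=at\,\ell f-at\,\ell f+\frac1{2\pi i}\int_{\partial\Omega}(1-e^{-azt})\,u_z\,\frac{dz}z=f-q(t).$$
Thus $q$ is a solution. ∎
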